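\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\pp}{\mathfrak p}

\begin{document}
\title{Splitting Brauer classes by torsors under a fixed abelian variety}
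\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and let $A$ be an abelian variety over $K$. We study the classes in $\Br(K)$ that are split by the function field of an $A$-torsor. We show that this property does not satisfy the local-global principle: for every $n>1$ there is a counterexample over $\QQ$ in which the class has order $n$, and $A$ can be taken to be an elliptic curve if $4\mid n$ or $9\mid n$. For each polarization of $A$ we define a reciprocity obstruction and prove that it is the only one. As a consequence, the principle holds for all classes that are trivial at the places of bad reduction of $A$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Context}
Let $F$ be a field and let $\alpha\in\Br(F)$. A smooth projective geometrically connected variety $X$ over $F$ is said to split $\alpha$ if $\alpha$ vanishes in $\Br(F(X))$. Clark and Saltman asked whether every Brauer class is split by a curve of genus one. The answer is positive for classes of index at most $5$, by de Jong and Ho \cite{dJH}, and negative in general, by Reichstein and Scavia \cite{RS}. Ho and Lieblich \cite{HL} showed that one can always use a torsor under some abelian variety. Over number fields the question was settled recently.

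\begin{theorem}[Antieau--Auel--Scavia \cite{AAS}]
Every Brauer class over a number field is split by a curve of genus one.
\end{theorem}

In these statements the abelian variety is allowed to depend on $\alpha$. Here we fix it. For elliptic curves this point of view appears in the work of \c{C}iperiani and Krashen \cite{CK} and of Antieau and Auel \cite{AA}. It also underlies the period-index problem, where one has to control the values of the obstruction map $H^1(F,E[m])\to\Br(F)$; see O'Neil \cite{ON}, Clark \cite{Cl} and Sharif \cite{Sh}.

Let $A$ be an abelian variety over a number field $K$. We say that $\alpha\in\Br(K)$ is \emph{$A$-split} if it is split by an $A$-torsor. We say that it is \emph{locally $A$-split} if, for every place $v$, the class $\alpha_v\in\Br(K_v)$ is split by an $A$-torsor over $K_v$. The second condition is a real restriction. For instance, at a finite place $v\nmid p$ of good reduction, only finitely many $p$-primary classes are split by $A$-torsors. Since a Brauer class is determined by its localizations, one is led to the following problem.

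\begin{question}\label{MainQuestion}
Is every locally $A$-split class $A$-split? If not, which classes are $A$-split?
\end{question}

\subsection{Summary of contents and main results}
Section \ref{SecPairs} collects known facts on Galois invariant divisor classes on torsors. A torsor $X$ with an invariant class $L\in\Pic(\overline X)$ has a Brauer class $\partial(L)$, and every $A$-split class arises in this way with $L$ ample. If $M\subset A$ is the kernel of the polarization defined by $L$, then twisting the pair $(X,L)$ gives a quadratic map $q\colon H^1(K,M)\to\Br(K)$.

In Section \ref{SecReciprocity} we determine the image of $q$. Let $\Sha^1_\omega(M)$ be the finite group of classes in $H^1(K,M)$ that are trivial at almost all places.

\begin{theorem}[Theorem \ref{Criterion}]
A class $\alpha\in\Br(K)$ lies in the image of $q$ if and only if there are classes $\xi_v\in H^1(K_v,M)$, almost all zero, such that $q(\xi_v)=\alpha_v$ for all $v$ and
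\[
\sum_v\inv_v(\xi_v\cup x)=0\qquad\text{for all }x\in\Sha^1_\omega(M).
\]
\end{theorem}

\noindent Thus $\alpha$ is $A$-split exactly when this condition holds for some ample pair $(X,L)$. For an elliptic curve $E$ it is enough to consider the pairs $(E,m\cdot 0)$, for which $M=E[m]$. No assumption is made on the Galois action on $M$. The ingredients of the proof are classical: Poitou--Tate duality, auxiliary primes, and the use of the reciprocity law at the last of them.

In Section \ref{SecGood} we deduce that Question \ref{MainQuestion} has a positive answer away from bad reduction.

\begin{theorem}[Theorem \ref{GoodPrinciple}]
Assume that, at every place $v$ of bad reduction of $A$, the order of $\alpha_v$ is a power of the residue characteristic. If $\alpha$ is locally $A$-split, then it is $A$-split.
\end{theorem}

In general the answer is negative. Section \ref{SecElliptic} gives counterexamples of dimension one.

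\begin{theorem}[Theorem \ref{EllipticFailure}]
Let $E$ be the elliptic curve $11y^2=x^3-3x+4$ over $\QQ$ and let $4\mid n$, or let $E$ be the curve $x^3+y^3=57z^3$ and let $9\mid n$. Then some class of order $n$ in $\Br(\QQ)$ is locally $E$-split, but is not split by any curve of genus one with Jacobian $E$.
\end{theorem}

In Section \ref{SecHigher} we show that in higher dimension the principle fails for every order.

\begin{theorem}[Theorem \ref{HigherFailure}]
For every $n>1$ there are an abelian variety $A$ over $\QQ$ and a class of order $n$ in $\Br(\QQ)$ that is locally $A$-split but not $A$-split.
\end{theorem}

\noindent All the counterexamples rest on a cohomology class with values in the torsion of $A$ that is non-trivial at exactly one place. Twisting by it can make the $p$-part of a torsor trivial at that place, and by reciprocity it cannot change the Brauer class.

Several ingredients of these examples come from earlier work. The class that we use on the diagonal cubic was used by Creutz \cite{Cr} in the local-global problem for divisibility. The class on the other curve is related to the cohomology of the $4$-division field studied by Lawson and Wuthrich \cite{LW}. The use of trace-zero varieties to force the kernels of all polarizations to be large goes back to Howe \cite{Ho}.

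\section{Invariant divisor classes on torsors}\label{SecPairs}

Throughout this section $F$ is a field of characteristic $0$ with absolute Galois group $\Gamma_F$, and $A$ is an abelian variety over $F$ with dual $A^\vee$. A bar denotes base change to $\overline F$.

\subsection{The Brauer class of a pair}
For an $A$-torsor $X$, the Hochschild--Serre spectral sequence and the injectivity of $\Br(X)\to\Br(F(X))$ give an exact sequence
\begin{equation}\label{HS}
\Pic(X)\to\Pic(\overline X)^{\Gamma_F}\xrightarrow{\ \partial\ }\Br(F)\to\Br(F(X)).
\end{equation}
We fix the sign of $\partial$ as follows. Represent $L\in\Pic(\overline X)^{\Gamma_F}$ by a line bundle $\mathcal L$, and lift each $\sigma\in\Gamma_F$, continuously in $\sigma$, to a semilinear automorphism $u_\sigma$ of $\mathcal L$. Then $\partial(L)$ is the class of the cocycle $u_\sigma u_\tau u_{\sigma\tau}^{-1}\in\overline F^\times$.

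We call $(X,L)$ a \emph{pair}, and an \emph{ample pair} if $L$ is ample. Its \emph{type} is the $F$-homomorphism
\[
\lambda_L\colon A\to A^\vee=\Pic^0_X,\qquad a\mapsto t_a^*L-L .
\]
We write $M_L=\ker\lambda_L$. If $L$ is ample, then $\lambda_L$ is an isogeny.

\begin{lemma}\label{Basic}
Let $X$ be an $A$-torsor.
\begin{enumerate}
\item Every class split by $X$ equals $\partial(L)$ for an ample pair $(X,L)$.
\item If $A$ is an elliptic curve and $L$ has degree $m>0$, then $M_L=A[m]$ and $m\,\partial(L)=0$.
\item If $[X]\in H^1(F,A)$ has order prime to $p$, then so does every class split by $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use \eqref{HS} and add a large multiple of an ample line bundle on $X$. In (2), the first assertion is standard. The second follows by taking the determinants of the $u_\sigma$ on the $m$-dimensional space $H^0(\overline X,\mathcal L)$.

For (3), let $k$ be the order of $[X]$. Then $X$ is induced from an $A[k]$-torsor, so it has a zero-cycle of degree $k^{2\dim A}$. A class split by $X$ vanishes at every closed point of $X$. By corestriction it is killed by $k^{2\dim A}$.
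\end{proof}

\subsection{Twisting}
Fix a pair $(X,L)$ and put $M=M_L$. Let $\Theta$ be the group of automorphisms of $\mathcal L$ that cover a translation of $\overline X$. It is a central extension
\begin{equation}\label{Theta}
1\to\overline F^\times\to\Theta\to M(\overline F)\to0,
\end{equation}
on which $\Gamma_F$ acts through conjugation by the $u_\sigma$. We denote by $e$ its commutator pairing and by $\Delta\colon H^1(F,M)\to\Br(F)$ its connecting map.

The group $M$ is the automorphism group of the pair $(X,L)$. Hence a class $\xi\in H^1(F,M)$ defines a twisted pair $(X_\xi,L_\xi)$, and $[X_\xi]-[X]$ is the image of $\xi$ in $H^1(F,A)$. We set
\[
q(\xi)=\partial(L_\xi).
\]
If $\tilde\xi_\sigma\in\Theta$ lifts a cocycle representing $\xi$, then $q(\xi)$ is computed from the lifts $\tilde\xi_\sigma u_\sigma$. This gives
\begin{equation}\label{qDelta}
q(\xi)=\partial(L)+\Delta(\xi).
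\end{equation}
For a sum $\xi+\xi'$ we use the lifts $\tilde\xi_\sigma\tilde\xi'_\sigma$. Moving $\tilde\xi'_\sigma$ past $\sigma(\tilde\xi_\tau)$ in the coboundary gives Zarhin's formula \cite{Za}
\begin{equation}\label{Polar}
\Delta(\xi+\xi')=\Delta(\xi)+\Delta(\xi')+\xi\cup\xi',
\end{equation}
where the cup product is formed with $e$.

Suppose that $L$ is ample. Then $M$ is finite and $e$ is perfect \cite[\S23]{Mu}. Moreover, every pair $(X',L')$ of type $\lambda_L$ is a twist of $(X,L)$. Indeed, after identifying $\overline X{}'$ with $\overline X$ we have $L'-L\in\Pic^0(\overline X)=\lambda_L(A(\overline F))$, so $L'$ is a translate of $L$.

\subsection{Local fields}
Let $F$ be a local field. We apply \eqref{qDelta} to the pair $(A,P)$ with $P\in A^\vee(F)$. In this case \eqref{Theta} is the extension of $A$ by $\mathbb G_m$ attached to $P$. Therefore, when $P$ is regarded as an element of $\Pic^0(\overline X)^{\Gamma_F}$, the class $\partial(P)$ is the Tate pairing of $P$ and $[X]$, up to sign. Tate's duality theorem \cite[I.3.4, I.3.7]{Mi} then takes the following form.

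\begin{theorem}[Tate]\label{Tate}
The map $[X]\mapsto\inv\circ\,\partial|_{A^\vee(F)}$ identifies $H^1(F,A)$ with the group of continuous characters of finite order of $A^\vee(F)$. In particular, the order of $\partial(A^\vee(F))\subset\Br(F)$ equals the order of $[X]$.
\end{theorem}

\section{The reciprocity obstruction}\label{SecReciprocity}

Let $K$ be a number field, let $(X,L)$ be an ample pair over $K$, and let $n$ be the exponent of $M=M_L$. For a place $v$ we write $\langle\,\cdot\,,\,\cdot\,\rangle_v=\inv_v(\,\cdot\cup\cdot\,)$. By local duality this is a perfect pairing on $H^1(K_v,M)$. The goal of this section is the following result.

\begin{theorem}\label{Criterion}
For $\alpha\in\Br(K)$ the following conditions are equivalent.
\begin{enumerate}
\item There is $\xi\in H^1(K,M)$ with $q(\xi)=\alpha$.
\item There are $\xi_v\in H^1(K_v,M)$, almost all zero, such that $q(\xi_v)=\alpha_v$ for all $v$ and $\sum_v\langle\xi_v,x\rangle_v=0$ for all $x\in\Sha^1_\omega(M)$.
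\end{enumerate}
\end{theorem}

Put $F=K(M)$. Since $e$ is perfect, $F$ contains $\mu_n$. Let
\[
H_0=H^1(\Gal(F/K),M)=\ker\bigl(H^1(K,M)\to H^1(F,M)\bigr).
\]
By the Chebotarev density theorem, $\Sha^1_\omega(M)$ consists of the elements of $H_0$ that are trivial on every cyclic subgroup of $\Gal(F/K)$. The same description holds for any finite Galois module.

\subsection{The map $q$ at almost all places}
The commutators in $\Theta$ are $n$th roots of unity, so $\Theta_0=\{\theta\in\Theta:\theta^{2n}=1\}$ is a subgroup. It is a finite, Galois stable extension of $M$ by $\mu_{2n}$. We call a finite place $v$ \emph{regular} if $v\nmid 2n$, the Galois action on $\Theta_0$ is unramified at $v$, and $\partial(L)_v=0$. Almost all places are regular. At a regular place the subgroup $H^1_{\ur}(K_v,M)$ of unramified classes is its own orthogonal complement \cite[I.2.6]{Mi}.

\begin{lemma}\label{Regular}
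Let $v$ be regular, and let $\eta\in H^1(K_v,M)$ have order $k$ modulo $H^1_{\ur}(K_v,M)$.
\begin{enumerate}
\item For every unramified class $u$ we have $q(u)=0$ and $q(\eta+u)=q(\eta)+\eta\cup u$.
\item We have $k\,q(\eta)=0$.
\item There is an unramified class $u$ with $q(\eta+u)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $q(u)=\Delta(u)$ comes from $H^2(\widehat\ZZ,\mu_{2n})=0$. Together with \eqref{Polar}, this proves (1), over $K_v$ and over any finite extension of it.

The restriction of $\eta$ to inertia is a homomorphism whose image is cyclic of order $k$. So $\eta$ becomes unramified after adjoining a $k$th root of a uniformizer. This extension has degree $k$ and splits $q(\eta)$, which proves (2).

The character $u\mapsto\langle\eta,u\rangle_v$ of $H^1_{\ur}(K_v,M)$ has order $k$. Hence (3) follows from (1) and (2).
\end{proof}

\subsection{A form of Poitou--Tate duality}
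Let $S$ be a finite set of places containing all places that are not regular. We write $H_S$ for the finite group of classes in $H^1(K,M)$ that are unramified outside $S$. Note that $H_0\subset H_S$.

\begin{lemma}\label{PT}
Let $S'\supset S$ be finite, and let $(\eta_v)\in\bigoplus_{v\in S'}H^1(K_v,M)$ be orthogonal to $H_S$. Then there is $\xi\in H_{S'}$ that equals $\eta_v$ for $v\in S$ and differs from $\eta_v$ by an unramified class for $v\in S'\setminus S$.
\end{lemma}

\begin{proof}
By the Poitou--Tate sequence \cite[I.4.10]{Mi}, the image of $H_{S'}$ in $\bigoplus_{v\in S'}H^1(K_v,M)$ is its own orthogonal complement. Add $\bigoplus_{v\in S'\setminus S}H^1_{\ur}(K_v,M)$ to this image. The orthogonal complement of the sum is the image of $H_S$. Therefore $(\eta_v)$ belongs to the sum.
\end{proof}

\subsection{Reduction to a family orthogonal to $H_0$}
We first check that (1) implies (2). The localizations of $\xi$ are orthogonal to every global class, by reciprocity. At almost all places the classes $\alpha$, $\partial(L)$ and all elements of the finite group $\Sha^1_\omega(M)$ vanish. At these places we replace the localization of $\xi$ by $0$.

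From now on we assume (2). Choose $S$ so large that $\xi_v=0$ and $\alpha_v=0$ outside $S$, and put
\[
\varphi(x)=\sum_{v\in S}\langle\xi_v,x\rangle_v\qquad(x\in H_S).
\]
Since $H_0$ is finite, there is a finite set $T$ of places outside $S$ such that the kernel of
\[
H_0\to\bigoplus_{v\in T}H^1_{\ur}(K_v,M)
\]
is contained in $\Sha^1_\omega(M)$. The character $\varphi$ vanishes on this kernel. By local duality, we can therefore redefine $\xi_v$ for $v\in T$ so that $\varphi(x)+\sum_{v\in T}\langle\xi_v,x\rangle_v=0$ for all $x\in H_0$.

This equality is unaffected if we change the new classes $\xi_v$ by unramified classes. By Lemma \ref{Regular}(3) we may thus assume that $q(\xi_v)=0=\alpha_v$ for $v\in T$. After replacing $S$ by $S\cup T$, we have
\begin{equation}\label{Reduced}
q(\xi_v)=\alpha_v\ \text{ for }v\in S,\qquad \alpha_v=0\ \text{ for }v\notin S,\qquad\varphi(H_0)=0 .
\end{equation}

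\subsection{Auxiliary primes}
Fix $m\in M$ of order $n$ and an isomorphism $\iota\colon\mu_n\to\frac1n\ZZ/\ZZ$. Let $\mathcal M$ be the set of $m'\in M$ such that $e(m',m)$ has order $n$. The character $e(\,\cdot\,,m)$ maps $M$ onto $\mu_n$, and $\mathcal M$ contains the preimage of a generator. Hence $\mathcal M$ generates $M$.

Every $x\in H_S$ restricts to a homomorphism $\Gamma_F\to M$. The characters
\[
x\mapsto\iota\, e(m',x(\sigma))\qquad(m'\in\mathcal M,\ \sigma\in\Gamma_F)
\]
have common kernel $H_0$, so they generate the dual of $H_S/H_0$. By \eqref{Reduced} we can write
\[
-\varphi(x)=\sum_{i=1}^r\iota\, e(m_i,x(\sigma_i)),\qquad m_i\in\mathcal M,\quad\sigma_i\in\Gamma_F .
\]

Let $F'\supset F$ be a finite Galois extension of $K$ over which all elements of $H_S$ vanish. By the Chebotarev density theorem there are distinct places $w_1,\dots,w_r\notin S$ of $K$ such that the image of $\sigma_i$ in $\Gal(F'/K)$ is the Frobenius element of a place of $F'$ above $w_i$. Let $u_i$ be the place of $F$ below it. The place $w_i$ splits completely in $F$, and we identify $K_{w_i}$ with $F_{u_i}$.

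Let $\chi_i\colon\Gamma_{K_{w_i}}\to\ZZ/n$ be a character that is surjective on inertia, and put $\eta_i=\chi_i\cdot m_i$. Pairing with $\chi_i$ is an isomorphism from $H^1_{\ur}(K_{w_i},\mu_n)=\mu_n$ to $\frac1n\ZZ/\ZZ$. After multiplying $\chi_i$ by a unit, we may assume that this isomorphism is $\iota$. Then
\begin{equation}\label{LocalPairing}
\langle\eta_i,u\rangle_{w_i}=\iota\, e(m_i,u(\Frob))\qquad\text{for }u\in H^1_{\ur}(K_{w_i},M).
\end{equation}
Consequently the family formed by the $\xi_v$ for $v\in S$ and by the $\eta_i$ is orthogonal to $H_S$. By Lemma \ref{PT}, there is $\xi'\in H^1(K,M)$ that equals $\xi_v$ for $v\in S$, differs from $\eta_i$ by an unramified class at $w_i$, and is unramified elsewhere.

\subsection{End of the proof of Theorem \ref{Criterion}}
The classes $q(\xi')$ and $\alpha$ agree outside $w_1,\dots,w_r$. We correct these $r$ places simultaneously.

Choose an embedding $j\colon\mu_n\to M$ over $F$ whose image is generated by $m$. For a unit $a_i$ of $F_{u_i}$, the class $j_*(a_i)$ is unramified. Since $e(m_i,m)$ has order $n$, formula \eqref{LocalPairing} shows that $\langle\xi',j_*(a_i)\rangle_{w_i}$ takes every value in $\frac1n\ZZ/\ZZ$ as $a_i$ varies. By Lemma \ref{Regular}(1) and (2), we can choose $a_i$ so that
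\[
q\bigl(\xi'_{w_i}+j_*(a_i)\bigr)=0 .
\]

Every ray class of $F$ contains infinitely many prime ideals. Combining this with weak approximation, we find $a\in F^\times$ with the following properties:
\begin{itemize}
\item $a/a_i$ is an $n$th power at $u_i$;
\item $a$ is an $n$th power at all other places above $S\cup\{w_1,\dots,w_r\}$;
\item $(a)$ is a prime ideal, lying above a place $w\notin S\cup\{w_1,\dots,w_r\}$.
\end{itemize}
Put $\xi=\xi'+\operatorname{cores}_{F/K}j_*(a)$. Then $\xi$ equals $\xi_v$ for $v\in S$, equals $\xi'_{w_i}+j_*(a_i)$ at $w_i$, and is unramified at every remaining place other than $w$. Hence $q(\xi)-\alpha$ is trivial at all places different from $w$. By the reciprocity law it is trivial at $w$ as well, and so $q(\xi)=\alpha$. \qed

\section{The local-global principle away from bad reduction}\label{SecGood}

In this section we apply Theorem \ref{Criterion} to a very divisible polarization.

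\begin{theorem}\label{GoodPrinciple}
Let $A$ be an abelian variety over a number field $K$, and let $\alpha\in\Br(K)$ be locally $A$-split. Assume that, at every place $v$ of bad reduction of $A$, the order of $\alpha_v$ is a power of the residue characteristic. Then $\alpha$ is $A$-split.
\end{theorem}

\subsection{Choice of the pair}
Let $L_0$ be a symmetric ample line bundle on $A$. We use the pair $(A,mL_0)$, where $m\geq1$ will be chosen below. Here $q=\Delta$. The automorphism $-1$ of $A$ induces an automorphism of \eqref{Theta} that is trivial on $\overline F^\times$, so $q(-\xi)=q(\xi)$. It now follows from \eqref{Polar} that $q(k\xi)=k^2q(\xi)$ for all $k\in\ZZ$.

Write $M=\bigoplus_pM_p$ for the primary decomposition. Cup products between different primary parts vanish. Thus the $p$-primary part of $q(\xi)$ is the value of $q$ on the $p$-primary part of $\xi$.

By a theorem of Bogomolov \cite{Bo}, some element of $\Gamma_K$ acts on $A[p^\infty]$ as a scalar $c\in\ZZ_p^\times$ with $c\neq1$. Its image in $\Gal(K(M_p)/K)$ is central, so $c-1$ kills $H^1(\Gal(K(M_p)/K),M_p)$. Hence $\Sha^1_\omega(M_p)$ is killed by a power $p^{s(p)}$ that does not depend on $m$.

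\subsection{Local classes}
Let $\alpha_{v,p}$ be the $p$-primary part of $\alpha_v$. We call $\beta\in\Br(K_v)$ a \emph{Tate value} if $\beta=\partial(P)$ for some $A$-torsor $Y$ over $K_v$ and some $P\in\Pic^0(\overline Y)^{\Gamma_{K_v}}$.

\begin{lemma}\label{TateValues}
\begin{enumerate}
\item If $v\mid p$, then every $p$-primary class in $\Br(K_v)$ is a Tate value.
\item If $v$ is archimedean, or if $v\nmid p$ is a place of good reduction, then $\alpha_{v,p}$ is a Tate value.
\item A $p$-primary Tate value belongs to $q(H^1(K_v,M_p))$ for all sufficiently divisible $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v\mid p$, then $A^\vee(K_v)$ surjects continuously onto $\ZZ_p$. So (1) follows from Theorem \ref{Tate}.

For (2), let $Y$ split $\alpha_v$, and let $p^b$ be the $p$-part of the order of $[Y]$. By Theorem \ref{Tate} it suffices to show that $p^b\alpha_{v,p}=0$. For archimedean $v$ this follows from Lemma \ref{Basic}(3). For finite $v$, the $p$-primary part of $[Y]$ comes from $H^1(K_v,A[p^b])$. This class becomes unramified over a totally ramified extension $K'$ of degree $p^b$. Since $A$ has good reduction, its image in $H^1(K',A)$ is zero \cite[I.3.8]{Mi}. By Lemma \ref{Basic}(3), the field $K'$ splits $\alpha_{v,p}$.

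For (3), let $\beta=\partial(P)$ on a torsor $Y$ of order $k$. There is a morphism $Y\to A$ which is geometrically multiplication by $k$. The pullback $N$ of $L_0$ is a line bundle on $Y$ of type $k^2\lambda_{L_0}$. If $k^2\mid m$, then the pair $(Y,\frac{m}{k^2}N+P)$ has type $m\lambda_{L_0}$ and Brauer class $\beta$. It is a twist of $(A,mL_0)$, and we take the $p$-primary part of the twisting class.
\end{proof}

\subsection{End of the proof of Theorem \ref{GoodPrinciple}}
Only finitely many of the classes $\alpha_{v,p}$ are non-zero, and by hypothesis each of them is covered by Lemma \ref{TateValues}(1) or (2). We can therefore choose one $m$ for which the following classes $\xi_{v,p}\in H^1(K_v,M_p)$ exist.
\begin{itemize}
\item If $\alpha_{v,p}=0$, put $\xi_{v,p}=0$.
\item If $\alpha_{v,p}\neq0$ and $v\nmid p$, take any $\xi_{v,p}$ with $q(\xi_{v,p})=\alpha_{v,p}$. The decomposition group of $v$ in $\Gal(K(M_p)/K)$ is cyclic, so $\Sha^1_\omega(M_p)$ restricts to zero at $v$.
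\item If $\alpha_{v,p}\neq0$ and $v\mid p$, take $\eta$ with $p^{2s(p)}q(\eta)=\alpha_{v,p}$ and put $\xi_{v,p}=p^{s(p)}\eta$.
\end{itemize}
In each case $q(\xi_{v,p})=\alpha_{v,p}$, and $\xi_{v,p}$ is orthogonal to $\Sha^1_\omega(M)$. Theorem \ref{Criterion} applies to the family $\xi_v=\sum_p\xi_{v,p}$. \qed

\section{Counterexamples for elliptic curves}\label{SecElliptic}

From now on the base field is $\QQ$. This section is devoted to the following result.

\begin{theorem}\label{EllipticFailure}
Let $(E,p,v)$ be one of the triples
\[
(11y^2=x^3-3x+4,\ 2,\ 11),\qquad (x^3+y^3=57z^3,\ 3,\ 19).
\]
If the order of $\alpha\in\Br(\QQ)$ is divisible by $p^2$ and the order of $\alpha_v$ is divisible by $p$, then $\alpha$ is not $E$-split. For every multiple $n$ of $p^2$, there is such a class of order $n$ that is locally $E$-split.
\end{theorem}

\subsection{Classes supported at one place}
Let $A$ be an abelian variety over $\QQ$, and let $p\neq v$ be primes.

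\begin{definition}
A finite Galois submodule $B\subset A[p^\infty]$ \emph{controls $v$} if the group $H^1(\QQ_v,A)[p^\infty]$ is non-zero, and each of its elements is the image of a class in $H^1(\QQ,B)$ that is trivial at all places other than $v$.
\end{definition}

\begin{propos}\label{Control}
Suppose that $B$ controls $v$.
\begin{enumerate}
\item If $(X,L)$ is a pair over $\QQ$ with $B\subset M_L$, then $\partial(L)_v$ has order prime to $p$.
\item For every multiple $n$ of $p$, there is a locally $A$-split class $\alpha$ of order $n$ with $\inv_v\alpha=1/p$.
\end{enumerate}
\end{propos}

\begin{proof}
Choose $\xi\in H^1(\QQ,B)$, trivial outside $v$, whose image in $H^1(\QQ_v,A)$ is the negative of the $p$-primary part of $[X]_v$. The pairs $(X,L)$ and $(X_\xi,L_\xi)$ are isomorphic at all places other than $v$. By reciprocity, $\partial(L)=\partial(L_\xi)$. The class of $X_\xi$ over $\QQ_v$ has order prime to $p$, so (1) follows from Lemma \ref{Basic}(3).

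For (2), choose distinct primes $\ell_1,\ell_2\neq v$ that split completely in $\QQ(A^\vee[n])$. Let $\alpha$ have invariants $\frac1p$, $\frac1n$ and $-\frac1p-\frac1n$ at $v$, $\ell_1$ and $\ell_2$, and invariant $0$ elsewhere. We apply Theorem \ref{Tate}. At $v$, any torsor of order $p$ splits $\alpha_v$. At $\ell_i$, the group $A^\vee(\QQ_{\ell_i})$ has a point of order $n$, and hence a character of finite order taking the value $1/n$. The corresponding torsor splits all classes killed by $n$.
\end{proof}

We will compute the local group by means of the next lemma.

\begin{lemma}\label{Inertia}
Let $F$ be a finite extension of $\QQ_v$ with residue field $k$ and inertia group $I$. Suppose that the image of $I$ in the automorphism group of $A[p^\infty]$ has order $p$, and is generated by an automorphism $\zeta$ of $\overline A$ such that $\zeta-1$ is an isogeny. Then inflation induces an isomorphism
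\[
H^1(k,A[p^\infty]^I)\simeq H^1(F,A)[p^\infty].
\]
\end{lemma}

\begin{proof}
Since $v\neq p$, we have $A(F)\otimes\QQ_p/\ZZ_p=0$. So the right-hand side is $H^1(F,A[p^\infty])$. The group $I$ is an extension of $\ZZ_p$ by a group of order prime to $p$. Hence $H^1(I,A[p^\infty])$ is isomorphic to the cokernel of $\zeta-1$ on $A[p^\infty]$, which is zero. The inflation-restriction sequence finishes the proof.
\end{proof}

Recall also that, for a module $B$ unramified at $\ell$, an unramified cocycle is trivial in $H^1(\QQ_\ell,B)$ if and only if its value on $\Frob_\ell$ lies in $(\Frob_\ell-1)B$.

\subsection{The case $p=2$}
Let $f(t)=t^3-3t+4$. Its discriminant is $-18^2$.

\begin{propos}\label{Two}
On the curve $E\colon 11y^2=f(x)$, the module $E[4]$ controls $11$.
\end{propos}

\begin{proof}
We use the standard description of $2$-descent (see \cite[X.1]{Si} and \cite[\S15]{Ca}). For a field $F\supset\QQ$, let $R=F[t]/(f)$ and let $\theta$ be the image of $t$. Then $H^1(F,E[2])$ is the kernel of the norm $R^\times/R^{\times2}\to F^\times/F^{\times2}$. The element $f'(\theta)$ has norm $18^2$, so it defines a class $\xi\in H^1(\QQ,E[2])$. The kernel of $H^1(F,E[2])\to H^1(F,E[4])$ is the image of $E(F)[2]$ under the descent map $\delta$.

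Suppose that $f$ has a root $c\in F$. Write $R=F\times R'$, let $\theta'$ be the image of $\theta$ in $R'$, and let $\theta''$ be its conjugate. Then
\[\xi=\bigl(f'(c),\,(\theta'-c)(\theta'-\theta'')\bigr),\qquad
\delta(c,0)=\bigl(f'(c),\,11(c-\theta')\bigr).
\]
The element $i=f'(c)(\theta'-\theta'')/18$ satisfies $i^2=-1$. The quotient of the two second components is
\[
\frac{-18\,i}{11f'(c)}=\frac{9(1-i)^2}{11f'(c)} .
\]
We conclude that
\begin{equation}\label{SquareTest}
\xi\text{ vanishes in }H^1(F,E[4])\quad\text{if}\quad 11f'(c)\in\pm F^{\times2}.
\end{equation}

We now go through the places $\ell\neq11$.
\begin{itemize}
\item At the real place, \eqref{SquareTest} applies.
\item For $\ell=2$, Hensel's lemma gives a root $c\in4\ZZ_2$. Then $11f'(c)\equiv-33\equiv-1\pmod 8$, and \eqref{SquareTest} applies.
\item If $\ell$ is odd and $f$ has no root in $\QQ_\ell$, then $H^1(\QQ_\ell,E[2])=0$ by the local Euler characteristic formula. This includes $\ell=3$, because $f(t-1)=t^3-3t^2+6$ is an Eisenstein polynomial.
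\item If $\ell>3$, $\ell\equiv3\pmod4$ and $f$ has a root $c$, then $11f'(c)$ is a unit, and \eqref{SquareTest} applies.
\item If $\ell\equiv1\pmod4$ and $f$ has a root, then it has three roots $c_1,c_2,c_3$. The product of the units $f'(c_j)$ is a square. Either all of them are squares, and $\xi$ is trivial, or both square classes of units occur among them, and \eqref{SquareTest} applies to one of the roots.
\end{itemize}

At $11$, the curve $E$ is a ramified quadratic twist of a curve with good reduction, so inertia acts through $\pm1$. By Lemma \ref{Inertia},
\[
H^1(\QQ_{11},E)[2^\infty]=H^1(\FF_{11},E[2]).
\]
This group has order $2$, since the only root of $f$ in $\FF_{11}$ is $3$. The class $\xi$ is unramified at $11$. It is non-trivial there because $f'(3)\equiv2$ is not a square modulo $11$.
\end{proof}

\subsection{The case $p=3$}
We take $(1:-1:0)$ as the origin of the cubic.

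\begin{propos}\label{Three}
On the curve $E\colon x^3+y^3=57z^3$, the module $E[9]$ controls $19$.
\end{propos}

\begin{proof}
Let $\omega$ be a primitive cube root of unity, acting on $\overline E$ by $z\mapsto\omega z$. The subgroup $E[1-\omega]$ is cut out by $z=0$ and is isomorphic to $\mu_3$. Let $\xi\in H^1(\QQ,E[1-\omega])$ be the Kummer class of $3$. We show that $\xi$ vanishes in $H^1(\QQ_\ell,E[9])$ for all $\ell\neq19$.

At the real place and at the primes $\ell\equiv2\pmod3$, the number $3$ is a cube.

The three points with $x=0$ form a coset of $E[1-\omega]$ in $E[3]$. Its class in $H^1(\QQ,\mu_3)$ is $57^{\pm1}$, and hence the class of $57$ vanishes in $H^1(\QQ,E[3])$. Since $19\equiv1\pmod9$ is a cube in $\QQ_3$, this settles the case $\ell=3$.

Let $\ell\equiv1\pmod3$ and $\ell\neq19$. Then $E$ has good reduction, and $\Frob_\ell$ acts as an element $\pi=a+b\omega\in\ZZ[\omega]$ of norm $\ell$. If $\pi\equiv1\pmod9$, then
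\[
4\ell=(2a-b)^2+243(b/9)^2,
\]
so $3$ is a cube modulo $\ell$ by the classical criterion of Euler and Jacobi \cite[\S7.1]{Le}. Otherwise $(\pi-1)E[9]$ is a non-zero submodule of $E[9]\simeq\ZZ[\omega]/(1-\omega)^4$. It therefore contains $E[1-\omega]$, and the unramified class $\xi$ vanishes in $H^1(\QQ_\ell,E[9])$.

At $19$, the curve $E$ is a ramified cubic twist of the Fermat cubic, so inertia acts through $\langle\omega\rangle$. By Lemma \ref{Inertia},
\[
H^1(\QQ_{19},E)[3^\infty]=H^1(\FF_{19},\mu_3).
\]
This group has order $3$. It is generated by $\xi$, since $3^6\equiv7\not\equiv1\pmod{19}$.
\end{proof}

\subsection{End of the proof of Theorem \ref{EllipticFailure}}
Suppose that $\alpha$ is $E$-split and has order divisible by $p^2$. By Lemma \ref{Basic}, we have $\alpha=\partial(L)$ for an ample pair whose degree $m$ is divisible by $p^2$. Then $E[p^2]\subset E[m]=M_L$. By Propositions \ref{Control}(1), \ref{Two} and \ref{Three}, the order of $\alpha_v$ is prime to $p$. This proves the first assertion, and the second is Proposition \ref{Control}(2). \qed

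\section{Counterexamples of arbitrary order}\label{SecHigher}

In this section we establish the following result.

\begin{theorem}\label{HigherFailure}
For every prime $p$ there are an abelian variety $A$ over $\QQ$ and a prime $v$ with the following properties.
\begin{enumerate}
\item If $\alpha\in\Br(\QQ)$ is $A$-split, then $\alpha_v$ has order prime to $p$.
\item For every multiple $n$ of $p$, there is a locally $A$-split class $\alpha$ of order $n$ with $\inv_v\alpha=1/p$.
\end{enumerate}
\end{theorem}

The proof has two steps. In Section \ref{SecFermat} we construct a controlling submodule for every $p\geq5$. In Section \ref{SecTrace} we enlarge the abelian variety so that this submodule lies in the kernel of every polarization.

\subsection{Twists of Fermat quotients}\label{SecFermat}
Let $p\geq5$, let $\zeta$ be a primitive $p$th root of unity, and put $\mathcal O=\ZZ_p[\zeta]$ and $\pp=(1-\zeta)$. For $d\in\QQ^\times$, let $J_d$ be the Jacobian of the smooth projective model of
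\[
dy^p=x(1-x).
\]
The group $\mu_p$ acts on the coordinate $y$, and the $p$-adic Tate module of $J_d$ is free of rank one over $\mathcal O$. The variety $J_1$ has good reduction outside $p$, and $J_d$ is its twist by the class of $d^{\pm1}$ in $H^1(\QQ,\mu_p)$. We use the following result.

\begin{theorem}[Greenberg \cite{Gr}, Kurihara \cite{Ku}; see also \cite{MT}]\label{GK}
The $p$-primary torsion subgroup of $J_1(\QQ(\zeta))$ is $J_1[\pp^3]$.
\end{theorem}

In other words, $\Gamma_{\QQ(\zeta)}$ acts on $J_1[p^\infty]$ through a character $\psi$ with values in $1+\pp^3$, and $\psi$ is non-trivial modulo $\pp^4$. Put
\[
A_d=J_d/J_d[\pp^{p-4}].
\]

\begin{propos}\label{Five}
There is a prime $v\neq p$ such that $A_v[\pp^4]$ controls $v$.
\end{propos}

\begin{proof}
The group $J_1[\pp]$ is generated by the rational divisor class $(0,0)-\infty$. As a Galois module, $\pp^j/\pp^{j+1}$ is $\FF_p(j)$. Hence $J_1[\pp^{j+1}]/J_1[\pp^j]\simeq\FF_p(-j)$. It follows that $A_1[\pp]\simeq\FF_p(3)$ and $A_1[\pp^4]/A_1[\pp^3]\simeq\FF_p$. Since $\mu_p$ acts trivially on $A_1[\pp]$, we may identify $A_d[\pp]$ with $A_1[\pp]$ for every $d$.

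By Theorem \ref{GK}, the Galois action on $W=A_1[\pp^4]/A_1[\pp]$ factors through $\Gal(\QQ(\zeta)/\QQ)$, which has order prime to $p$. So a generator of the quotient $A_1[\pp^4]/A_1[\pp^3]$ lifts to an invariant element $w\in W$. Let
\[
\xi\in H^1(\QQ,A_1[\pp])
\]
be the coboundary of $w$. It is unramified outside $p$, and it vanishes in $H^1(\QQ,A_1[\pp^4])$.

Any lift $\tilde w$ of $w$ generates $A_1[\pp^4]$ over $\mathcal O$. The restriction of $\xi$ to $\QQ(\zeta)$ is the homomorphism $\sigma\mapsto(\psi(\sigma)-1)\tilde w$, so it is non-zero. It cuts out an extension of $\QQ(\zeta)$ whose Galois group is $\FF_p(3)$ as a $\Gal(\QQ(\zeta)/\QQ)$-module. This extension is not abelian over $\QQ$, and is therefore different from $\QQ(\mu_{p^2})$. By the Chebotarev density theorem, there is a prime $v\equiv1\pmod{p^2}$ at which $\xi$ is non-trivial.

We now regard $\xi$ as a class with values in $A_v[\pp]$. Let $\ell\neq v$ be a place. If $v$ is a $p$th power in $\QQ_\ell$, then over $\QQ_\ell$ there is an isomorphism $A_v\simeq A_1$ which is the identity on the $\pp$-torsion. So $\xi$ vanishes in $H^1(\QQ_\ell,A_v[\pp^4])$. This covers the real place, the prime $p$, and all primes $\ell\not\equiv1\pmod p$.

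In the remaining case $\ell\equiv1\pmod p$, and $\Frob_\ell$ acts on $A_v[p^\infty]$ as $\zeta^k\psi(\Frob_\ell)$ with $p\nmid k$. Since $\psi\equiv1\pmod{\pp^3}$, we get
\[
(\Frob_\ell-1)A_v[\pp^2]=A_v[\pp].
\]
Hence $\xi$ vanishes in $H^1(\QQ_\ell,A_v[\pp^4])$ in this case as well.

At $v$, inertia acts through $\mu_p$. By Lemma \ref{Inertia}, we have $H^1(\QQ_v,A_v)[p^\infty]=H^1(\FF_v,A_v[\pp])$. This group has order $p$ and is generated by $\xi$.
\end{proof}

\subsection{Passing to a trace-zero variety}\label{SecTrace}
Let $p$ be any prime. Propositions \ref{Two}, \ref{Three} and \ref{Five} provide an abelian variety $A_0$ over $\QQ$, a prime $v$ and a submodule $B\subset A_0[p^\infty]$ that controls $v$. In all cases $A_0$ satisfies the hypothesis of Lemma \ref{Inertia} over $\QQ_v$.

Let $r\geq3$ be a power of $p$ that kills $B$. Let $K_1/\QQ$ be a finite Galois extension over which all homomorphisms $\overline A_0\to\overline A{}_0^\vee$ are defined. By Hilbert's irreducibility theorem with weak approximation, there is a number field $N$ of degree $r$ such that
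\begin{itemize}
\item $\Gamma_{K_1}$ acts on the $r$ embeddings of $N$ through the full symmetric group $S_r$;
\item $N\otimes\QQ_v\simeq\QQ_v\times N'$, where $N'=\QQ_v(v^{1/(r-1)})$.
\end{itemize}
Let $A$ be the kernel of the trace map $\Res_{N/\QQ}(A_0\times_\QQ N)\to A_0$. Geometrically, $A$ is $A_0\otimes\Lambda$, where $\Lambda\subset\ZZ^r$ is the lattice of vectors with sum zero. So $A$ is an abelian variety. Since $rB=0$, the diagonal embeds $B$ into $A$.

\begin{lemma}\label{Enlarge}
The submodule $B\subset A$ controls $v$, and every homomorphism $A\to A^\vee$ defined over $\QQ$ kills $B$.
\end{lemma}

\begin{proof}
Over $\QQ_v$, projection identifies $A$ with $\Res_{N'/\QQ_v}(A_0\times_\QQ N')$. By Shapiro's lemma, the map $H^1(\QQ_v,B)\to H^1(\QQ_v,A)$ becomes the composite
\[
H^1(\QQ_v,B)\to H^1(\QQ_v,A_0)\to H^1(N',A_0).
\]
The extension $N'/\QQ_v$ is totally ramified of degree prime to $p$. So it changes neither the residue field nor the image of inertia in the automorphism group of $A_0[p^\infty]$. By Lemma \ref{Inertia}, the second arrow is bijective on $p$-primary parts. This proves the first assertion.

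The group of geometric homomorphisms from $A$ to $A^\vee$ is
\[
\Hom(\overline A_0,\overline A{}_0^\vee)\otimes\Hom(\Lambda,\Lambda^*),\qquad\Lambda^*=\ZZ^r/\ZZ(1,\dots,1).
\]
The first factor is a free abelian group with trivial action of $\Gamma_{K_1}$. The representation $\Lambda\otimes\QQ$ of $S_r$ is absolutely irreducible, so the invariants of the second factor have rank one. They contain the natural map $\kappa\colon\Lambda\to\Lambda^*$. Its cokernel is cyclic, while $\Lambda$ has rank at least $2$. Hence $\kappa$ is not divisible by any integer greater than $1$, and it generates the invariants.

It follows that every homomorphism defined over $\QQ$ has the form $h\otimes\kappa$. Such a map sends a diagonal point $(b,\dots,b)$ to the class of $(h(b),\dots,h(b))$ in $A_0^\vee\otimes\Lambda^*$, which is zero.
\end{proof}

\subsection{End of the proof of Theorem \ref{HigherFailure}}
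By Lemma \ref{Enlarge}, we have $B\subset M_L$ for every pair $(X,L)$ over $\QQ$ in which $X$ is an $A$-torsor. The two assertions now follow from \eqref{HS} and Proposition \ref{Control}. \qed

\end{document}
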